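\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[all]{xy}

\DeclareMathOperator{\ob}{ob}
\newcommand{\V}{\mathcal V}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tor}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cd}[2][]{\vcenter{\hbox{\xymatrix#1{#2}}}}

\newtheorem{Prop}{Proposition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}

\begin{document}
\title{Polycategories, properads and the classification of
pseudo-distributive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}. Double clubs were introduced in order to
construct one pseudo-distributive law on the bicategory of profunctors: a
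law of the free symmetric monoidal category pseudocomonad over the
corresponding pseudomonad, which describes composition in a polycategory.
We determine all such laws. There are exactly two, and the second describes
composition in a properad. More generally, over any base of enrichment
which is extensive or has a zero object, the laws correspond to objects $M$
with an involution $\tau$ such that the symmetry of $M\otimes M$ is
$1\otimes\tau$.

\section{Introduction}

The free symmetric monoidal category construction $S$ acts on $\cat{Mod}$,
the bicategory of categories and profunctors, both as a pseudomonad $S_m$
and as a pseudocomonad $S_c$. Either one suffices to describe operations
with many inputs and one output. To allow many outputs as well, one uses
both, and joins them by a pseudo-distributive law
$\delta\colon S_cS_m\To S_mS_c$. This law is the rule of composition: it
says in which patterns the outputs of one family of operations may be
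plugged into the inputs of another, and in how many ways. Garner developed
the theory of \emph{double clubs} \cite{dc} so as to build such a $\delta$
from its component at the terminal category. He used it in \cite{poly} to
obtain a law whose patterns are trees, and whose monads are the symmetric
polycategories.

How much choice was there? At first sight, a great deal. A pseudonatural
transformation has no evident reason to come from a club. Even if it does,
it might admit disconnected patterns, as a PROP does; or admit some loops
but not others; or attach extra data to each pattern. The purpose of this
paper is to show that none of these things can happen:
\begin{quote}
\emph{Up to isomorphism there are exactly two pseudo-distributive laws of
$S_c$ over $S_m$ on $\cat{Mod}$. One composes along trees, and gives
polycategories. The other composes along connected graphs, and gives
properads.}
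\end{quote}
No finiteness or cartesianness is assumed of the law. So these two notions,
which arose separately in proof theory and in algebra, are both forced by
the axioms of a distributive law.

The reason is clearest in the enriched setting, and we work there
throughout. Let $\V$ be a base of enrichment satisfying a mild condition on
coproducts. A law assigns an object $M\in\V$ to the pattern in which two
operations are joined by two wires, and exchanging the wires gives an
involution $\tau$ of $M$. Our main result, Theorem \ref{main}, says that
\emph{the pair $(M,\tau)$ determines the law, and that the only constraint
on it is that the symmetry of $M\otimes M$ should equal $1\otimes\tau$}. For
sets, this leaves only $M=\emptyset$ and $M=1$. For chain complexes over a
field, it leaves polycategories and one twisted form of properad for each
integer. On the way we prove a converse to the method of \cite{dc}: when
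$\V=\cat{Set}$, \emph{every} pseudonatural transformation between iterates
of $S$ is obtained by labelling data given at $1$.

The closest earlier work is \cite{dc,poly}, from which we take the problem,
the law for trees, and the use of bipartite graphs. Koslowski \cite{kos}
gave an earlier monadic account of planar polycategories. Properads and
their connected composition product are due to Vallette \cite{val}, who also
observed that the unrestricted composition product lacks a unit. Garner and
Hirschowitz \cite{gh} treat polycategories, properads and PROPs together,
but as algebras for monads on a presheaf category. Our construction of a law
from $(M,\tau)$ generalises the determinant cocycle of Getzler and Kapranov
\cite[(4.13)]{gk}, and our study of transformations through generic objects
is analogous to the treatment of Schur functors in \cite{bmt}. We know of no
earlier uniqueness or classification theorem for these laws, nor of a
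construction of the second one as a pseudo-distributive law.

\textbf{Structure of the paper}. Section 2 fixes notation. In Section 3 we
describe transformations between iterates of $S$ by their \emph{kernels}. In
Section 4 we show that the kernel of a law vanishes on disconnected graphs.
This allows us, in Section 5, to replace laws by \emph{weights}, which are
multiplicative invariants of pushouts of finite sets. Section 6 classifies
the weights, and Section 7 reads off the answer for particular bases.

\section{Pseudo-distributive laws on $\cat{Mod}$}

Let $\V$ be a complete and cocomplete symmetric monoidal closed category,
with unit $I$, symmetry $\gamma$ and initial object $0$. We suppress
associativity and unit constraints, and use tensor products indexed by
finite sets. We assume throughout that:
\begin{itemize}
\item[(D)] if the first two coprojections $Z\to Z+Z+Z'$ are equal, then $Z$
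is initial.
\end{itemize}
This holds if $\V$ is extensive, or has a zero object. It fails for
non-trivial posets, about which we claim nothing. We shall also use the fact
that any summand of $0$ is initial.

We write $\cat{Mod}$ for the bicategory of small $\V$-categories and
\emph{modules} $P\colon X\tor Y$, that is, $\V$-functors
$Y^{\mathrm{op}}\otimes X\to\V$. A $\V$-functor $f$ induces modules
$f_\ast\dashv f^\ast$. Sets are regarded as discrete $\V$-categories.

The $\V$-category $SX$ has as objects the finite families of objects of $X$.
For families $x=(x_d)_{d\in D}$ and $y=(y_e)_{e\in E}$, it has
\[SX(y,x)=\sum_{w\colon E\cong D}\ \bigotimes_{e\in E}X(y_e,x_{we}).\]
(Using lists in place of families gives an equivalent $S$.) The same formula
defines $S$ on modules. The functors which form singleton families and
flatten families of families induce, via $(\ )_\ast$, a pseudomonad
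$(S_m,\eta,\mu)$ on $\cat{Mod}$, and, via $(\ )^\ast$, a pseudocomonad
$(S_c,\epsilon,\Delta)$. See \cite{dc,poly}, and \cite{ggv} for $S$ over a
general $\V$. The following is the definition of \cite[Appendix]{poly},
which is the mixed form of that in \cite{mar}.

\begin{Defn}
A \defn{law} is a pseudonatural transformation
$\delta\colon S_cS_m\To S_mS_c$ together with invertible modifications
\begin{align*}
\bar\eta&\colon\ \delta\circ S_c\eta\cong\eta S_c, &
\bar\mu&\colon\ \delta\circ S_c\mu\cong\mu S_c\circ S_m\delta\circ\delta S_m,\\
\bar\epsilon&\colon\ S_m\epsilon\circ\delta\cong\epsilon S_m, &
\bar\Delta&\colon\ S_m\Delta\circ\delta\cong\delta S_c\circ S_c\delta\circ\Delta S_m,
\end{align*}
satisfying ten coherence axioms. Three say that $\bar\mu$ is associative,
with $\bar\eta$ as left and right unit; three say the same of $\bar\Delta$
and $\bar\epsilon$; and four say that each of $\bar\eta,\bar\mu$ is
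compatible with each of $\bar\epsilon,\bar\Delta$. A \defn{map of laws} is a
modification $\delta\Rrightarrow\delta'$ commuting with these four
modifications.
\end{Defn}

\noindent A law has a \emph{two-sided Kleisli bicategory} $Kl(\delta)$
\cite{poly}. Its maps $X\to Y$ are the modules $SX\tor SY$, and the
composite of $P$ and $Q$ is $\mu\circ SQ\circ\delta\circ SP\circ\Delta$.

\section{Kernels}

\subsection{From kernels to transformations}

\begin{Defn}
An \defn{$m$-shape} on a finite set $E$ is a chain of maps of finite sets
$E=A_0\to A_1\to\dots\to A_m$ in which $A_m$ is a singleton. An
\defn{$(m,n)$-kernel} is a functor $K$ into $\V$ from the groupoid of
triples $(E,a,b)$, where $a$ is an $m$-shape and $b$ an $n$-shape on $E$.
\end{Defn}

\noindent Thus a $2$-shape is a map $E\to A$, and a $3$-shape is a chain
$E\to A'\to A$. Up to canonical equivalence, an object of $S^mX$ is a pair
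$(a,x)$, where $a$ is an $m$-shape on a set $D$ and $x\colon D\to\ob X$. The
homs of $S^mX$, and the values of $S^mP$, are sums over isomorphisms of
shapes.

A kernel $K$ gives a pseudonatural transformation
$\hat K\colon S^m\To S^n$. For shapes $a$ on $D$ and $b$ on $E$, we set
\begin{equation}\label{hat}
\hat K_X\big((b,y),(a,x)\big)=\sum_{w\colon E\cong D}K(a,wb)\otimes
\bigotimes_{e\in E}X(y_e,x_{we}),
\end{equation}
where $wb$ is $b$ transported along $w$. For pseudonaturality at a module
$P$, the Yoneda lemma identifies both of the relevant composites with the
right side of \eqref{hat}, with $P$ in place of $X$. Each of
$\eta,\mu,\epsilon,\Delta$ arises in this way from a kernel constant at $I$.

When $\V=\cat{Set}$, a kernel is the same as a profunctor $S^m1\tor S^n1$
with a cell into the identity profunctor on $S1$. It is thus a horizontal
map of the slice double category $\mathbb Cat/S\mathbf I_1$ of \cite{dc},
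and \eqref{hat} is the labelling construction of that paper. We now go in
the other direction.

\subsection{From transformations to kernels}

Let $\alpha\colon S^m\To S^n$ be any pseudonatural transformation, and fix
shapes $a$ on $D$ and $b$ on $E$. Restricting $\alpha_X$ to objects of these
shapes gives modules $\alpha^{ab}_X\colon X^{\otimes D}\tor X^{\otimes E}$.
As $S^mP$ and $S^nP$ are sums over isomorphisms of shapes, these modules are
pseudonatural in $X$. To give $\alpha$ is to give the transformations
$\alpha^{ab}$ together with a coherent action of the isomorphisms of $a$ and
$b$, and likewise for modifications.

For a function $w\colon E\to D$, put $K(w)=\alpha^{ab}_D(w,1_D)$. A module
$p\colon D\tor X$ is a family of presheaves $p_d$ on $X$. Evaluating the
pseudonaturality constraint for $p$ at the object $1_D$ gives an isomorphism
\begin{equation}\label{theta}
\theta_p\colon\ \alpha^{ab}_X\circ\big(\boxtimes_{d\in D}\,p_d\big)
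\longrightarrow\sum_{w\colon E\to D}K(w)\otimes
\big(\boxtimes_{e\in E}\,p_{we}\big),
\end{equation}
where $\boxtimes$ is the external tensor product of presheaves. It is
natural in $p$, and compatible with identities and composites. In
particular, a family $v=(v_d)_{d\in D}$ of objects of $\V$ may be viewed as
a diagonal module $D\tor D$, and then $\theta_v$ has components
\[K(w)\otimes\bigotimes_{d\in D}v_d\longrightarrow
K(w)\otimes\bigotimes_{e\in E}v_{we}.\]

\begin{Prop}\label{vanish}
If $w$ is not a bijection, then $K(w)$ is initial.
\end{Prop}
\begin{proof}
If $w$ misses $d$, take $v_d=0$ and all other entries $I$; then $\theta_v$
is an isomorphism $0\cong K(w)$. If $w$ hits $d$ exactly $k\geq2$ times,
take $v_d=I+I$ and all other entries $I$. Then $\theta_v$ is an isomorphism
from $K(w)+K(w)$ to a sum of copies of $K(w)$ indexed by $\{1,2\}^k$. By
naturality in the two coprojections $I\to I+I$, it is the inclusion of the
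two constant summands. So a map out of the larger sum is determined by its
values on these two. There is at least one other summand, and hence any two
maps out of $K(w)$ with the same codomain are equal. Now apply (D).
\end{proof}

\begin{Defn}
The \defn{kernel} of $\alpha$ sends shapes $a,b$ on the same set $D$ to
$K(a,b)=\alpha^{ab}_D(1_D,1_D)$; it is made functorial in $D$ by the
constraints at bijections. For $d\in D$ and $Z\in\V$, the \defn{twist} at
$d$ is the automorphism $\theta_v$ of $K(a,b)\otimes Z$, where $v_d=Z$ and
all other entries are $I$. We call $\alpha$ \defn{linear} if all its twists
are identities.
\end{Defn}

\noindent Note that $K(w)\cong K(a,wb)$ for each bijection $w$.

\begin{Prop}\label{linear}
The assignation $K\mapsto\hat K$ is an equivalence from the category of
$(m,n)$-kernels to that of linear transformations $S^m\To S^n$ and
modifications. If $I$ is a generator of $\V$, then every transformation is
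linear.
\end{Prop}
\begin{proof}
Clearly $\hat K$ is linear with kernel $K$. Conversely, let $\alpha$ be
linear with kernel $K$. By Proposition \ref{vanish}, the codomain of
\eqref{theta} is $\hat K^{ab}_X\circ(\boxtimes p_d)$. Every diagonal module
$v$ is a composite of those defining the twists, so $\theta_v$ is an
identity. Compatibility with the composite $p\circ v$ therefore says that
$\theta_p$ commutes with tensoring each $p_d$ by an object $v_d$.

Take $x,x'\colon D\to\ob X$ and $v_d=X(x_d,x'_d)$. Naturality of $\theta$ in
the composition map $x_\ast\circ v\to x'_\ast$ shows that the maps
$\theta_{x_\ast}$ assemble into an isomorphism of modules
$\theta_X\colon\alpha_X\to\hat K_X$; isomorphisms of shapes are respected by
construction. For a general $p$, take instead $v_d=p_d(x_d)$. As $x$ varies,
the evaluation maps $x_\ast\circ v\to p$ induce a jointly epimorphic family
into the domain of \eqref{theta}. Hence $\theta_p$ is $\theta_X$ whiskered
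by $\boxtimes p_d$. Compatibility with the composites $P\circ x_\ast$, for
$P\colon X\tor Y$, now says exactly that the $\theta_X$ form a modification.
So $\alpha\cong\hat K$.

The modification axiom at $x_\ast$ shows that any modification
$\hat K\Rrightarrow\hat L$ acts on the summands of \eqref{hat} through its
components at $(1_D,1_D)$. It is therefore induced by a unique map of
kernels.

Finally, a twist is natural in $Z$ and is the identity for $Z=I$. If $I$ is
a generator, the maps $I\to Z$ are jointly epimorphic, and remain so after
tensoring with $K(a,b)$; so every twist is an identity.
\end{proof}

\subsection{Composition and whiskering}

\begin{Prop}\label{calculus}
Let $\alpha\colon S^m\To S^n$ and $\beta\colon S^n\To S^l$ have kernels $K$
and $L$. The kernels of the following transformations are given, on a set
$E$, as follows.
\begin{enumerate}
\item For $\beta\circ\alpha$, the value at $(a,a')$ is the colimit of
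$K(a,b)\otimes L(b,a')$ over the groupoid of $n$-shapes $b$ on $E$. The twist
at $e$ is the composite of the twists at $e$ of the two factors.
\item For $S\alpha$, let $C$ and $C'$ be the penultimate sets of the chains
$a$ and $b$. The value at $(a,b)$ is the sum, over bijections $C\cong C'$
under $E$, of $\bigotimes_{c\in C}K(a_c,b_c)$, where $a_c$ and $b_c$ are the
fibres over $c$. The twist at $e$ is that of the factor containing $e$.
\item For $\alpha S$, let $\bar a$ and $\bar b$ be the shapes, on sets $U$
and $U'$, obtained by deleting $E$ from $a$ and $b$. The value at $(a,b)$ is
the sum, over bijections $U\cong U'$ under $E$, of $K(\bar a,\bar b)$. The
twist at $e$ is the twist at the image of $e$ in $U$.
\end{enumerate}
These identifications are natural with respect to modifications, and
modifications commute with twists.
\end{Prop}
\begin{proof}
For (1), the composite $\beta_E\circ\alpha_E$ is a colimit over the groupoid
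of shapes labelled in $E$, and by Proposition \ref{vanish} only bijective
labellings contribute. For (2), expand $S(\alpha_E)$ as a sum of tensor
products, and apply \eqref{theta} at each inclusion $E_c\to E$ of a fibre.
A factor is $K(a_c,b_c)$ if the fibres of $a$ and $b$ are the same subset of
$E$, and is initial otherwise. For (3), apply \eqref{theta} at the functor
$x\colon U\to SE$ which sends $u$ to its fibre $E_u$. The hom in $SE$ between
two such fibres is $I$ if they are equal and $0$ otherwise.

Let $v$ be the diagonal module with $Z$ at $e$ and $I$ elsewhere. The claim
about twists in (1) is the definition of the constraint of a composite. The
other two follow from the compatibility of $\theta$ with composition. In
(2), $v$ restricts to a module of the same form on the fibre containing $e$,
and to the identity on the other fibres. In (3), we have
$Sv\circ x_\ast\cong x_\ast\circ v'$, where $v'$ has $Z$ at the image of $e$
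and $I$ elsewhere. The last sentence follows from the modification axiom.
\end{proof}

\noindent In particular, linear transformations are closed under composition
and whiskering. For these, the identifications above are just the ones
obtained by substituting \eqref{hat} and using the Yoneda lemma. So the
associativity of composition, the pseudofunctoriality of $S$, and the
constraints of $S_m$ and $S_c$ become the evident rearrangements of sums and
tensor factors. The interchange isomorphism between two whiskerings is a
pseudonaturality constraint of some $\hat K$, and so is given by the
symmetry of $\V$.

\section{Laws I: connectedness}

A pair of $2$-shapes on $E$ is a span $G=(A\leftarrow E\to B)$. We call this
a \defn{graph}, with vertex set $A+B$ and edge set $E$. Connected graphs are
understood to be non-empty. A \defn{leaf} is a vertex of degree one. A
\defn{star} is a connected graph with an invertible leg; this includes the
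graphs with a single vertex.

Fix a law $\delta$, not yet known to be linear, and let $F$ be its kernel.
By Proposition \ref{calculus}, the four modifications give natural
isomorphisms as follows.
\begin{itemize}
\item[$(\bar\eta)$] If $E\to A$ is invertible, then $F(G)\cong I$ when
$|B|=1$, and $F(G)\cong0$ otherwise.
\item[$(\bar\epsilon)$] If $E\to B$ is invertible, then $F(G)\cong I$ when
$|A|=1$, and $F(G)\cong0$ otherwise.
\item[$(\bar\mu)$] Given a factorisation $E\to A'\to A$, put
$G'=(A'\leftarrow E\to B)$. Then
\[F(G)\cong\sum_C F(A\leftarrow A'\to C)\otimes\bigotimes_{c\in C}F(G'_c).\]
\item[$(\bar\Delta)$] Given a factorisation $E\to B'\to B$, put
$G'=(A\leftarrow E\to B')$. Then
\[F(G)\cong\sum_C F(C\leftarrow B'\to B)\otimes\bigotimes_{c\in C}F(G'_c).\]
\end{itemize}
Here $C$ runs over the partitions of $G'$ into non-empty unions $G'_c$ of
connected components. Indeed, Proposition \ref{calculus} gives a colimit
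over the groupoid of all cocones under $G'$, with vertex $C$. But $F$
vanishes on the empty graph by $(\bar\eta)$, so only the jointly surjective
cocones contribute, and these have no non-trivial automorphisms. The list is
symmetric in $A$ and $B$, so we need treat only one of any two mirror-image
cases.

\begin{Prop}\label{connected}
If $G$ is not connected, then $F(G)$ is initial.
\end{Prop}
\begin{proof}
\textbf{Leaves}. We first show that if $G_0$ is obtained from $G$ by
removing a leaf and its edge, then $F(G)$ is a summand of $F(G_0)$. Say the
leaf lies in $B$, and write $G_0=(A\leftarrow E_0\to B_0)$. Apply
$(\bar\mu)$ to $G_0$ and the factorisation $E_0\to E\to A$. The components
of $G'=(E\leftarrow E_0\to B_0)$ are stars, one for each element of $B$. So
the partition into components contributes $F(G)$.

\textbf{Isolated vertices}. Next, let $G=G_0+b$, where $G_0$ is non-empty
and $b\in B$ is an isolated vertex. We show that $F(G)\cong0$. Put $n=|B|$,
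and let $B'=B+\{b'\}$ map to $B$ by the identity and $b'\mapsto b$. Let
$Y_n$ be the graph $(\{c,c'\}\leftarrow B'\to B)$ whose left leg sends $B$ to
$c$ and $b'$ to $c'$. It is a star with $n$ edges, with one further leaf
attached at one tip.

Apply $(\bar\Delta)$ to $G$ and $E\to B'\to B$, so that $G'=G_0+b+b'$. The
partitions $\{G_0+b,\ b'\}$ and $\{G_0+b',\ b\}$ are distinct, and each
contributes $F(Y_n)\otimes F(G)$. The automorphism of $B'$ which exchanges
$b$ and $b'$ exchanges these two summands, but acts as the identity on the
left side $F(G)$. By (D),
\[F(Y_n)\otimes F(G)\cong0.\]
It remains to see that $F(Y_n)\cong I$. This holds for $n=1$, since $Y_1$ is
a star. So $F$ vanishes on the graph with no edges and $|A|=|B|=1$. Let
$T=(1\leftarrow B\to B)$ be the star with $n$ edges. Removing leaves, we
deduce that $F(T+b')\cong0$. Now apply $(\bar\Delta)$ to $T$ and
$B\to B'\to B$. Of the two partitions of $G'=T+b'$, the one with a single
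block contributes $0$, and the other gives $I\cong F(T)\cong F(Y_n)$.

\textbf{The general case}. We use induction on the number of edges, the
graphs with no edges having been dealt with. Choose an edge $e$ of the
disconnected graph $G$, with end $b\in B$. Apply $(\bar\Delta)$ with
$B'=B+\{e\}$, where $E\to B'$ sends $e$ to the new vertex and $B'\to B$ sends
that vertex to $b$. Thus $G'$ is $G$ with $e$ detached from $b$.

A disconnected block $G'_c$ either has fewer edges than $G$, or contains the
new leaf, which we may remove. In both cases $F(G'_c)\cong0$ by induction.
So only the partition $C$ into components can contribute. Its summand has
the factor $F(C\leftarrow B'\to B)$, and this graph has as many components
as $G$. In it, every vertex of $B$ other than $b$ is a leaf. Removing these
leaves gives a disconnected graph with just one vertex on the $B$ side. Such
a graph has an isolated vertex, so this factor vanishes too.
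\end{proof}

\begin{Prop}\label{lawlinear}
The transformation $\delta$ is linear.
\end{Prop}
\begin{proof}
Only the partition into components now contributes to $(\bar\mu)$ and
$(\bar\Delta)$. The twists on stars are trivial, by $(\bar\eta)$ and
$(\bar\epsilon)$. So removing a leaf gives an isomorphism $F(G)\cong F(G_0)$
which, by Proposition \ref{calculus}, preserves the twists at the edges of
$G_0$. A tree can be pruned to any chosen one of its edges. Hence $F$ of a
tree is isomorphic to $I$, and has trivial twists.

Let $G$ be connected, and let $e$ be an edge with end $b\in B$. Attach a new
leaf to $b$ by a new edge $z$, obtaining $G^+=(A+z\leftarrow E+z\to B)$. We
apply $(\bar\Delta)$ to $G^+$ in two ways. The factorisation
$E+z\to B+z\to B$ expresses $F(G^+)$ as the tensor product of $F(Y_{|B|})$,
$F(G)$, and $F$ of the single edge $z$. The twist at $z$ involves only the
first and last of these, and so is trivial. For the factorisation
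$E+z\to E\to B$ with $z\mapsto e$, the graph $G'$ is a disjoint union of
trees, and the remaining factor is $F(G)$. This gives $F(G^+)\cong F(G)$,
with the twist at $z$ corresponding to the twist at $e$. So the latter is
trivial.
\end{proof}

\section{Weights}

By a \defn{square} we mean a pushout square of finite sets
\[\cd{E\ar[r]\ar[d]&B\ar[d]\\A\ar[r]&C\rlap{ .}}\]
It is determined by its graph, $C$ being the set of components. Squares form
a symmetric monoidal groupoid under disjoint union. A factorisation
$E\to B'\to B$ of the top exhibits a square as a horizontal pasting
$\sigma|\sigma'$, with $\sigma$ on the left. A factorisation $E\to A'\to A$
of the left side exhibits it as a vertical pasting $\sigma/\sigma'$, with
$\sigma$ on top.

\begin{Defn}
A \defn{weight} is a strong symmetric monoidal functor $\Phi$ from squares
to $\V$, together with monoidal natural isomorphisms
\[h\colon\Phi\sigma\otimes\Phi\sigma'\to\Phi(\sigma|\sigma'),\qquad
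v\colon\Phi\sigma\otimes\Phi\sigma'\to\Phi(\sigma/\sigma'),\qquad
u^h,u^v\colon I\to\Phi\sigma.\]
Here $u^h$ is defined when the horizontal sides of $\sigma$ are invertible,
and $u^v$ when the vertical sides are. We require that:
\begin{itemize}
\item[(W1)] $h$ is associative with two-sided unit $u^h$, and $v$ is
associative with two-sided unit $u^v$;
\item[(W2)] $v(h\otimes h)=h(v\otimes v)(1\otimes\gamma\otimes1)$ for each
$2\times2$ grid of squares;
\item[(W3)] $h(u^v\otimes u^v)=u^v$ and $v(u^h\otimes u^h)=u^h$, while
$u^h=u^v$ whenever both are defined.
\end{itemize}
A \defn{map of weights} is a monoidal natural transformation commuting with
$h$, $v$, $u^h$ and $u^v$.
\end{Defn}

\noindent By (W1) and (W2), any rectangular grid of squares $\sigma_{ij}$
with composite $\sigma$ gives a single isomorphism
$\bigotimes\Phi\sigma_{ij}\to\Phi\sigma$. It may be computed by pasting
either the rows or the columns first.

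\begin{Prop}\label{weights}
The category of laws is equivalent to the category of weights.
\end{Prop}
\begin{proof}
By Propositions \ref{linear} and \ref{lawlinear}, a law may be taken to have
the form $\hat F$. Its four modifications then amount to the isomorphisms
$(\bar\eta)$--$(\bar\Delta)$, and its axioms may be checked on kernels. By
Proposition \ref{connected}, $F$ vanishes off connected graphs. To give such
an $F$ is, up to isomorphism, to give a strong symmetric monoidal $\Phi$,
namely $\Phi\sigma=\bigotimes_{c\in C}F(\sigma_c)$.

For any such $F$, only the partition $C$ into components contributes to
$(\bar\mu)$. The graph $(A\leftarrow A'\to C)$ is connected just when $G$
is. So both sides of $(\bar\mu)$ are initial unless $G$ is connected, and
then $(\bar\mu)$ is an isomorphism $v$ for a vertical pasting with connected
composite. Every pasting is canonically a disjoint union of pastings with
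connected composite. Thus to give $(\bar\mu)$ is to give a monoidal $v$. In
the same way, $(\bar\Delta)$, $(\bar\eta)$ and $(\bar\epsilon)$ correspond to
$h$, $u^v$ and $u^h$.

Each of the ten axioms is likewise vacuous unless the graph at which it is
evaluated is connected, and then involves only one summand. We compute using
Proposition \ref{calculus} and the remarks after it. The associativity axiom
for $\bar\mu$ is evaluated at
$A\leftarrow A'\leftarrow A''\leftarrow E\to B$, and equates the two ways of
pasting three squares vertically. Its two unit axioms are evaluated at a
graph, and concern pasting an identity square above or below it. With their
counterparts for $\bar\Delta$, these give (W1). The axiom relating $\bar\mu$
and $\bar\Delta$ is evaluated at $A\leftarrow A'\leftarrow E\to B'\to B$,
which is the boundary of a $2\times2$ grid. It gives (W2), the symmetry
arising from the interchange of the two middle copies of $\delta$. The axioms
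for $(\bar\eta,\bar\Delta)$, $(\bar\epsilon,\bar\mu)$ and
$(\bar\eta,\bar\epsilon)$ are evaluated at a chain $E\to B'\to B$, a chain
$E\to A'\to A$, and a single edge, respectively. They give the three clauses
of (W3). Maps correspond by the same argument.
\end{proof}

\section{Laws II: classification}

\begin{Defn}
A \defn{signed object} of $\V$ is an object $M$ with an involution $\tau$
such that $\gamma_{M,M}=1\otimes\tau$. A map of signed objects is a map of
$\V$ commuting with the involutions.
\end{Defn}

\noindent Those with $\tau=1$ are the symtrivial objects of \cite{bra}. For
a two-element set $P$, write $\ell_P$ for the square with graph
$(1\leftarrow P\to1)$. Given a weight $\Phi$, we put $M_P=\Phi\ell_P$ and
$M=M_{\{0,1\}}$, and let $\tau$ be the involution of $M$ induced by
exchanging $0$ and $1$. An ordering $(x,y)$ of $P$ identifies $M_P$ with $M$;
we then write $M_{(x,y)}$. We aim to show that $\Phi\mapsto(M,\tau)$ is an
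equivalence from weights to signed objects.

\subsection{The weight of a signed object}

Let $(M,\tau)$ be a signed object. Conjugating by $\gamma$ shows that
$\gamma=\tau\otimes1$ too. So for $n\geq1$, applying $\tau$ to any one factor
of $M^{\otimes n}$ gives the same involution $\tau_n$, and every
transposition of factors also acts as $\tau_n$.

For a free abelian group $H$ of finite rank $n$, we may therefore define an
object $M^H$ equipped with an isomorphism
$[\beta]\colon M^{\otimes n}\to M^H$ for each ordered basis $\beta$. We
stipulate that $[\beta']=[\beta]$ if the change of basis has determinant
$1$, and that $[\beta']=[\beta]\tau_n$ if it has determinant $-1$. This is
functorial in isomorphisms of $H$, and reordering a basis has the same
effect as the corresponding symmetry of $\V$. A short exact sequence
$0\to H'\to H\to H''\to0$ of such groups gives an isomorphism
\begin{equation}\label{det}
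M^{H'}\otimes M^{H''}\to M^H,
\end{equation}
taking $[\beta']\otimes[\beta'']$ to the isomorphism given by $\beta'$
followed by a lift of $\beta''$. It does not depend on the choices made.

For a square $\sigma$, let
$H(\sigma)=\ker(\ZZ^E\to\ZZ^A\oplus\ZZ^B)$ be the first homology of its
graph.

\begin{Prop}\label{exist}
The assignation $\Phi\sigma=M^{H(\sigma)}$ extends to a weight, whose
associated object with involution is $(M,\tau)$.
\end{Prop}
\begin{proof}
$H$ takes disjoint unions to direct sums, so \eqref{det} makes $\Phi$ strong
symmetric monoidal. If $\sigma$ has an invertible leg then $H(\sigma)=0$,
which gives $u^h$ and $u^v$. For a pasting $\sigma|\sigma'$, the inclusion
and the map $\ZZ^E\to\ZZ^{B'}$ give a sequence
\[0\to H(\sigma)\to H(\sigma|\sigma')\to H(\sigma')\to0.\]
Only its exactness on the right needs comment. An element $y\in H(\sigma')$
maps to zero in $\ZZ^{C'}$, where $C'=A+_EB'$. As $\ZZ^{(-)}$ preserves
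pushouts, $(0,y)\in\ZZ^A\oplus\ZZ^{B'}$ is the image of an element of
$\ZZ^E$, and this element lies in $H(\sigma|\sigma')$. So \eqref{det} defines
$h$; we define $v$ in the same way. These maps are natural, and they are
monoidal since the two composites in question differ by a reordering of
bases.

The unit axioms and (W3) are immediate. For associativity, both composites
are computed by one basis adapted to the filtration
$H(\sigma)\subseteq H(\sigma|\sigma')\subseteq H(\sigma|\sigma'|\sigma'')$.
For (W2), choose bases for the four groups $H(\sigma_{ij})$, and lift them to
families $\beta_{ij}$ in the homology of the composite square. Take
$\beta_{12}$ inside $H(\sigma_{11}|\sigma_{12})$, and $\beta_{21}$ inside
$H(\sigma_{11}/\sigma_{21})$. Pasting the rows first gives
$[\beta_{11},\beta_{12},\beta_{21},\beta_{22}]$, and pasting the columns
first gives $[\beta_{11},\beta_{21},\beta_{12},\beta_{22}]$. These differ by
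the required symmetry.

Finally, $H(\ell_P)$ has rank one, and exchanging the elements of $P$ acts
on it by $-1$.
\end{proof}

\subsection{Rows and columns}

Now let $\Phi$ be an arbitrary weight. If the graph of $\sigma$ is a
disjoint union of stars, then tensoring the maps $u^h$ and $u^v$ for its
components gives an isomorphism $u\colon I\to\Phi\sigma$, which is
unambiguous by (W3). This applies whenever one leg of $\sigma$ is injective.
Moreover,
\begin{equation}\label{inj}
h(u\otimes u)=u\quad\text{for a pasting $\sigma|\sigma'$ whose vertical
sides are injective.}
\end{equation}
Indeed, in each component of such a pasting, either all the vertical sides
or all the horizontal sides are invertible, and so (W3) or (W1) applies. The
dual of \eqref{inj} holds for $v$.

We say that a map \defn{merges} a two-element subset $P$ of its domain if it
is surjective and identifies only the two elements of $P$. A map is
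\defn{elementary} if it is injective or merges some $P$. Every map of finite
sets is a composite of elementary ones, and any pushout of an elementary map
is elementary. A \defn{row} is a square whose left side is elementary, and a
\defn{column} is a square whose top is elementary.

For each row $\sigma$, we define an object $W_\sigma$ and an isomorphism
$s_\sigma\colon W_\sigma\to\Phi\sigma$. If the left side is injective, we put
$W_\sigma=I$ and $s_\sigma=u$. If it merges $P$, consider the pasting
\[\iota|\sigma\ =\ \cd{P\ar[r]\ar[d]&E\ar[r]\ar[d]&B\ar[d]\\
1\ar[r]&A\ar[r]&C}\]
and the isomorphism
$\lambda_\sigma=h(u\otimes1)\colon\Phi\sigma\to\Phi(\iota|\sigma)$. There are
two cases.
\begin{itemize}
\item If $P\to B$ is injective, we put $W_\sigma=I$ and
$s_\sigma=\lambda_\sigma^{-1}u$.
\item Otherwise $P\to B$ factors through $1$, so that
$\iota|\sigma=\ell_P|\kappa$, where $\kappa$ has invertible vertical sides.
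We put $W_\sigma=M_P$ and $s_\sigma=\lambda_\sigma^{-1}h(1\otimes u)$.
\end{itemize}
These maps are natural in $\sigma$. If a row is a disjoint union
$\sigma_0+\sigma_1$, then one summand, say $\sigma_1$, has injective left
side. Since $h$ and $u$ are monoidal, \eqref{inj} gives
\begin{equation}\label{split}
s_{\sigma_0+\sigma_1}=s_{\sigma_0}\otimes s_{\sigma_1}.
\end{equation}

In a row $\sigma|\sigma'$, a pair $P$ merged by the left side can be
identified by the top of $\sigma$, or by the top of $\sigma'$, or not at
all. In the second case $P$ maps bijectively to the pair $P'$ merged by the
left side of $\sigma'$, and we use this bijection to identify $M_P$ with
$M_{P'}$. Thus $W_\sigma\otimes W_{\sigma'}=W_{\sigma|\sigma'}$ in all cases.

\begin{Prop}\label{rows}
For a row $\sigma|\sigma'$ we have
$h(s_\sigma\otimes s_{\sigma'})=s_{\sigma|\sigma'}$.
\end{Prop}
\begin{proof}
If the left side is injective, this is \eqref{inj}. Suppose it merges $P$,
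and let $E\to B'$ be the top of $\sigma$. By associativity,
\[\lambda_{\sigma|\sigma'}\,h(s_\sigma\otimes s_{\sigma'})
=h(\lambda_\sigma s_\sigma\otimes s_{\sigma'}).\]
If $P\to B'$ is injective, then $\iota|\sigma$ is the square $\iota$ used in
defining $s_{\sigma'}$, and $\lambda_\sigma s_\sigma=u$. So the right side is
$\lambda_{\sigma'}s_{\sigma'}$, which equals
$\lambda_{\sigma|\sigma'}s_{\sigma|\sigma'}$ by definition. Otherwise
$\sigma'$ has invertible vertical sides. The right side is then
$h(h(1\otimes u)\otimes u)$, which equals $h(1\otimes u)$ by (W1) and (W3).
This is again $\lambda_{\sigma|\sigma'}s_{\sigma|\sigma'}$.
\end{proof}

Dually, each column $\sigma$ has an isomorphism
$s'_\sigma\colon W_\sigma\to\Phi\sigma$, and these are compatible with $v$.
If $\sigma$ is both a row and a column, the two meanings of $W_\sigma$ agree:
it is $M_P$ if both legs merge the same $P$, and $I$ otherwise.

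\begin{Prop}\label{both}
If $\sigma$ is both a row and a column, then $s_\sigma=s'_\sigma$.
\end{Prop}
\begin{proof}
By \eqref{split} and its dual, we may assume that $\sigma$ is connected. If
both legs are injective, both maps are $u$. If one leg merges $P$ and the
other is injective, then $E=P$. The square $\iota$, or its dual, is then an
identity, so that both maps are $u$ by the unit axioms. Similarly, if
$\sigma=\ell_P$, both maps are identities.

In the remaining case $E=\{x,y,z\}$, the left side merges $P=\{x,y\}$, and
the top merges $Q=\{y,z\}$. Then $\sigma$ is the bottom right square in the
grid of pushouts
\[\cd{\{y\}\ar[r]\ar[d]&Q\ar[r]\ar[d]&1\ar[d]\\
P\ar[r]\ar[d]&E\ar[r]\ar[d]&B\ar[d]\\
1\ar[r]&A\ar[r]&1\rlap{ .}}\]
Compose the isomorphism given by this grid with
$u\otimes u\otimes u\otimes s_\sigma$, pasting the rows first. The top row
gives $u$ by \eqref{inj}, and the bottom row gives $u$ by the definition of
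$s_\sigma$. The horizontal composites $\{y\}\to1$ and $P\to B$ are
invertible, so by (W3) the final result is $u$. Pasting the columns first,
we find in the same way that $u\otimes u\otimes u\otimes s'_\sigma$ also
gives $u$. Hence $s_\sigma=s'_\sigma$.
\end{proof}

Given any square $\sigma$, factor both its legs into elementary maps. We
obtain a grid of squares $\sigma_{ij}$, each of which is both a row and a
column, and hence an isomorphism
\begin{equation}\label{grid}
\bigotimes_{i,j}W_{\sigma_{ij}}\xrightarrow{\ \otimes s\ }
\bigotimes_{i,j}\Phi\sigma_{ij}\longrightarrow\Phi\sigma.
\end{equation}
By Propositions \ref{rows} and \ref{both}, this can be read in two ways. It
is obtained by tensoring the maps $s$ for the rows of the grid and then
applying $v$. It is also obtained by tensoring the maps $s'$ for the columns
and then applying $h$. The rest of the classification comes from comparing
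these two readings.

\begin{Prop}\label{signed}
For any weight, $(M,\tau)$ is a signed object.
\end{Prop}
\begin{proof}
Let $\sigma$ have graph $(1\leftarrow\{x,y,z\}\to1)$. Factor its left side by
merging $x$ with $y$, and then merging the result $xy$ with $z$. This gives
two rows, and so an isomorphism
\[r_{xyz}=v(s\otimes s)\colon\ M\otimes M=M_{(x,y)}\otimes M_{(xy,z)}
\longrightarrow\Phi\sigma.\]
Factoring the top in the same way gives two columns and an isomorphism
$r'_{xyz}$. When both legs are so factored, the diagonal squares of the grid
contribute $M_{(x,y)}$ and $M_{(xy,z)}$, and the other two contribute $I$.
Thus $r_{xyz}=r'_{xyz}$, and likewise for every other ordering of $x,y,z$.

Now factor the left side as for $r_{xyz}$, but the top as for $r'_{yzx}$.
This time the diagonal squares contribute $I$, the top right square
contributes $M_{(x,yz)}$, and the bottom left contributes $M_{(xy,z)}$.
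Reading by rows, these are the factors $M_{(x,y)}$ and $M_{(xy,z)}$ of the
domain of $r_{xyz}$. Reading by columns, we meet them in the opposite order.
The bottom left square gives the factor $M_{(y,z)}$ of the domain of
$r'_{yzx}$, and the top right gives the factor $M_{(yz,x)}$ with its
ordering reversed. Therefore
\[r_{xyz}=r_{yzx}\circ\rho,\qquad\text{where }\rho=(1\otimes\tau)\gamma.\]
Permuting $x,y,z$ cyclically, we obtain $\rho^3=1$. But
$\rho^2=\tau\otimes\tau$, so that $\rho^4=1$. Hence $\rho=1$, that is,
$\gamma=1\otimes\tau$.
\end{proof}

\begin{Prop}\label{ff}
Let $\Phi$ and $\Phi'$ be weights. Every map
$f\colon(M,\tau)\to(M',\tau')$ of their signed objects extends uniquely to a
map of weights $\varphi\colon\Phi\to\Phi'$.
\end{Prop}
\begin{proof}
As $f$ commutes with the involutions, it gives maps $M_P\to M'_P$ natural in
$P$. Together with $1_I$, these give maps $W_\sigma\to W'_\sigma$ for all rows
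and columns, compatible with the identifications
$W_\sigma\otimes W_{\sigma'}=W_{\sigma|\sigma'}$ and their duals. Given
$\sigma$, choose a grid as above, and define $\varphi_\sigma$ by transporting
the tensor product of these maps across the isomorphisms \eqref{grid} for
$\Phi$ and $\Phi'$. Any map of weights commutes with \eqref{grid}, so this
definition is forced; that proves uniqueness.

Reading \eqref{grid} by rows shows that $\varphi_\sigma$ does not depend on
the factorisation of the top. Reading it by columns shows that it does not
depend on the factorisation of the left side. So $\varphi_\sigma$ is well
defined, and hence natural. It commutes with $h$ and $v$, since grids may be
placed side by side or one above the other. It commutes with $u^v$, since a
square with invertible vertical sides is a row with $s=u^v$; and dually with
$u^h$. To see that it is monoidal, factor each leg of $\sigma_0+\sigma_1$ by
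acting first on $\sigma_0$ and then on $\sigma_1$. The resulting grid is the
disjoint union of a grid for $\sigma_0$ and one for $\sigma_1$, and we apply
\eqref{split} and the monoidality of $h$ and $v$. Finally $s_{\ell_P}$ is an
identity, so $\varphi$ extends $f$.
\end{proof}

Propositions \ref{weights}, \ref{exist}, \ref{signed} and \ref{ff} together
give our main result.

\begin{Thm}\label{main}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category
satisfying \textup{(D)}. The category of pseudo-distributive laws of $S_c$
over $S_m$ on $\cat{Mod}$ is equivalent to the category of signed objects of
$\V$. The law corresponding to $(M,\tau)$ is $\hat F$, where
\[F(G)=\begin{cases}M^{H_1(G)}&\text{if $G$ is connected,}\\
0&\text{otherwise.}\end{cases}\]
\end{Thm}

\section{Polycategories and properads}

Let $X$ be a set, and let $P$ and $Q$ be modules $SX\tor SX$. By \eqref{hat},
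their composite in $Kl(\hat F)$ is a colimit over the groupoid of two-level
graphs with $X$-coloured edges and given input and output legs. The term for
a given graph is the tensor product of a value of $P$ for each vertex on one
level, a value of $Q$ for each vertex on the other, and $F(G)$. Here $G$ is
the graph formed by the vertices and the internal edges.

Every base has the signed objects $0$ and $I$, with $\tau=1$. For $M=0$, the
kernel is $I$ on trees and $0$ elsewhere. For $\V=\cat{Set}$ this is the law
of \cite{poly}, where it is proved that the monads on sets in $Kl(\delta)$
are the symmetric polycategories. For $M=I$, the kernel is $I$ on all
connected graphs. The composite just described is then the coloured form of
Vallette's connected composition product \cite{val}, whose monoids are by
definition the (coloured) properads. We call these the \defn{polycategory
law} and the \defn{properad law}.

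\begin{Cor}
For $\V=\cat{Set}$, every law is uniquely isomorphic to exactly one of the
polycategory law and the properad law. More generally, if $\V$ is cartesian
closed and satisfies \textup{(D)}, the category of laws is equivalent to the
poset of subobjects of $1$.
\end{Cor}
\begin{proof}
Composing $\gamma=1\times\tau$ with the first projection shows that the two
projections $M\times M\to M$ are equal. So $M\to1$ is monic, and $\tau=1$.
Conversely, every subobject of $1$ is a signed object.
\end{proof}

\begin{Cor}
Let $k$ be a field. Over vector spaces, the only laws are, up to
isomorphism, the polycategory law and the properad law. Over chain
complexes, they are the polycategory law and one law for each $d\in\ZZ$. The
latter sends a connected graph $G$ with first Betti number $g$ to the line
$(\det H_1(G;k))^{\otimes d}$, placed in degree $dg$.
\end{Cor}
\begin{proof}
For non-zero homogeneous $x,y\in M$, we have
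$(-1)^{|x||y|}\,y\otimes x=x\otimes\tau y$, so that $x$ and $y$ are
proportional. Thus $M$ is either zero or a line in some degree $d$, and in
the latter case $\tau=(-1)^d$. Each of these is a signed object. Vector
spaces are the case $d=0$.
\end{proof}

\noindent So in the differential graded setting, the powers of the
determinant cocycle of \cite{gk} are the only twists of properadic
composition which a pseudo-distributive law can produce.

\end{document}
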